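\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\BD}{BD}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\SM}{SM}

\newcommand{\defproblem}[3]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}
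\textsc{\large #1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\vspace{2mm}}

\begin{document}
\title{Two-dimensional pattern matching with $k$ mismatches:\\
quasi-linear time beyond $k=m$, and equivalence with one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pattern matching with $k$ mismatches asks for the Hamming distance at every alignment of a pattern with a text where this distance is at most $k$. For an $m\times m$ pattern and an $n\times n$ text, Ellert, Gawrychowski, G\'orkiewicz and Starikovskaya [SODA 2025] solved it in $\tO(n^2+n^2k^{5/4}/m)$ time, which is quasi-linear for $k=\O(m^{4/5})$. The classical one-dimensional bound, which is conditionally optimal for combinatorial algorithms, corresponds to $\tO(n^2+n^2k/m)$.

We go below both bounds. For an absolute constant $\eps>0$, we give a deterministic algorithm with running time $\tO\big(n^2+n^2(k/m)^{1-\eps}/\min\{m,n/m\}^{\eps}\big)$. Hence, as soon as the text is polynomially larger than the pattern, $m^{1+\Omega(1)}$ mismatches can be handled in quasi-linear time.

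We also determine the complexity of the problem relative to one dimension, for every $k$ and every $n\ge 2m$. Under deterministic $\tO(n^2)$-time reductions with polylogarithmically many calls, it is equivalent to the family of one-dimensional $k$-mismatch problems with pattern length $t^2$ and text length $n^2t/m$, for $1\le t\le m$.
\end{abstract}

\section{Introduction}

Searching for a pattern in a text is one of the basic tasks on strings, and in most applications the search has to tolerate errors. The simplest way to model them is to allow at most $k$ mismatching characters. For a text of length $N$ and a pattern of length $M$, the early algorithms for this problem run in $\tO(Nk)$ time~\cite{LV86} and in $\tO(N\sqrt M)$ time~\cite{Abr87}. They were followed by the bounds $\tO(N\sqrt k)$~\cite{ALP04}, $\tO(N+Nk^2/M)$~\cite{CFPSS16}, and $\tO(N+Nk/\sqrt M)$~\cite{GU18}. The logarithmic factors in the last bound can be removed with randomisation~\cite{CJVX23}, while a polynomial improvement by a combinatorial algorithm would yield one for Boolean matrix multiplication~\cite{GU18}. Very recently, Fischer, Jin, Polak and Uzna\'nski~\cite{FJPU26} passed this barrier by algebraic means, obtaining a polynomial speed-up for $k\ge M^{1/2+\Omega(1)}$.

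\paragraph{2D strings and their periodicities.}
In two dimensions, the pattern is an $m\times m$ array of characters and the text is an $n\times n$ array. Exact occurrences can be found in linear time over any alphabet~\cite{ABF94,GP96}. These algorithms rest on a classification of two-dimensional periodicities~\cite{AB98}, which is more complicated than its one-dimensional counterpart. In particular, a period says little about the characters close to a corner of the array.

\paragraph{2D pattern matching with \boldmath$k$\unboldmath{} mismatches.}
After the first algorithms of~\cite{KS87,RH91}, Amir and Landau~\cite{AL91} achieved $\O(kn^2)$ time. Ellert, Gawrychowski, G\'orkiewicz and Starikovskaya~\cite{EGGS25} improved this to $\tO(n^2+n^2k^{5/4}/m)$, which is the best published bound that we know of. Substituting $N=n^2$ and $M=m^2$ into the bound of~\cite{GU18} suggests $\tO(n^2+n^2k/m)$ as the target, and $k=m$ as the end of the quasi-linear range. In view of~\cite{FJPU26}, one should ask for more. Can the quasi-linear range be extended past $k=m$? And what does the second dimension cost if we allow arbitrary algorithms?

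\paragraph{Our results.}
Our first result improves polynomially on $n^2k/m$ for all $k\ge m^{1+\Omega(1)}$. It gives $\tO(n^2)$ time for all $k\le m\cdot\min\{m,n/m\}^\eps$.

\begin{theorem}[Informal version]\label{th:inf1}
There is a constant $\eps>0$ such that the $k$-mismatch problem for an $m\times m$ pattern and an $n\times n$ text can be solved deterministically in time
\[\tO\left(n^2+n^2\cdot\frac{(k/m)^{1-\eps}}{\min\{m,n/m\}^{\eps}}\right).\]
\end{theorem}

Our second result answers the second question for all $k$, with no hardness assumption. Write $\mathsf T_1(N,M,k)$ for the time complexity of the one-dimensional problem.

\begin{theorem}[Informal version]\label{th:inf2}
For $n\ge2m$, the time complexity of the two-dimensional $k$-mismatch problem is, up to polylogarithmic factors,
\[n^2+\max_{1\le t\le m}\mathsf T_1(n^2t/m,\;t^2,\;k).\]
\end{theorem}

The term $t=m$ is the one-dimensional problem of the same size, and the other terms come from the corners of the pattern. Thus an optimal one-dimensional algorithm, whatever it turns out to be, gives a two-dimensional algorithm that is optimal up to polylogarithmic factors.

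We do not claim that the bound of Theorem~\ref{th:inf1} is optimal, and our $\eps$ is extremely small. In particular, for $n=\O(m)$ and $k=m^{1+\Omega(1)}$ we save a polynomial factor but do not reach quasi-linear time. Corollary~\ref{cor:short} shows that this remaining question is equivalent to its one-dimensional version.

\paragraph{Overview of the techniques.}
The algorithm of~\cite{EGGS25} selects two approximate periods and cuts both strings into monochromatic parts of a lattice. We use all short approximate periods at once. A majority vote over a sumset of periods predicts almost every character, and we \emph{mark} the $\tO(k)$ exceptions in each occurrence. Only pairs of marked positions are hard to compare. This marking adapts a one-dimensional construction of Uzna\'nski~\cite{Uzn26}. We add two things. First, our periods are determined by the pattern alone, so the same marked pattern serves the whole text. Second, we deal with the boundary: we cut the pattern into pieces that shrink towards its sides, and cover the relevant part of the text by rectangles whose areas have square roots summing to $\tO(n^2/m)$. The result is a small number of batches, each matching one sparse pattern against many sparse texts. Conversely, every such batch can be planted along anti-diagonals of a two-dimensional text, which proves Theorem~\ref{th:inf2}.

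To solve a batch we compute sums of sparse convolutions. Following~\cite{FJPU26}, we use the non-rigidity of Fourier matrices to represent the transform of a sparse vector in compressed form. Since the pattern is shared, decompressing and multiplying by the pattern is the same linear map for all texts in the batch. We show that it can be applied in time quasi-linear in the size of the output. This is what extends the quasi-linear range.

\medskip
\noindent We work in the word RAM with words of logarithmic size. All algorithms are deterministic, and $\tO$ hides factors polylogarithmic in the size of the text.

\section{Preliminaries}

\textbf{Geometric notations.} Let $[n]=\{0,\dots,n-1\}$. A \emph{rectangle} is a product of two intervals of integers. For $X,Y\subseteq\Z^2$, let $X+Y=\{x+y:x\in X,\,y\in Y\}$. We write $jX$ for the $j$-fold sum $X+\dots+X$, with $0X=\{(0,0)\}$.

\medskip
\noindent\textbf{String notations.} As in~\cite{EGGS25}, a \emph{string} $S$ is a function from a finite set $\dom(S)\subseteq\Z^2$ to an alphabet of polynomially bounded non-negative integers. Its \emph{size} is $|\dom(S)|$, its restriction to a set $X$ is $S|_X$, and its shift $S+q$ is given by $(S+q)(u)=S(u-q)$. We identify $\Z$ with $\Z\times\{0\}$, so one-dimensional strings are a special case. Among the points of $\dom(S)\cap\dom(S')$, let $\Ham(S,S')$ count those where $S$ and $S'$ differ, and let $\Eq(S,S')$ count those where they agree.

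\defproblem{The $k$-mismatch problem}{A pattern $P$ with domain $[m_1]\times[m_2]$, a text $T$ with domain $[n_1]\times[n_2]$, where $m_i\le n_i$, and an integer $k\ge1$.}{$\min\{k+1,\Ham(P+q,T)\}$ for every $q$ with $\dom(P+q)\subseteq\dom(T)$.}

We put $M=m_1m_2$ and $N=n_1n_2$. All our reductions go through the following problem.

\defproblem{The sparse matching problem $\SM(R,U,\kappa)$}{One-dimensional strings $A,A_1,\dots,A_R$, each of size at most $\kappa$ and with domain contained in $[U]$.}{$\Eq(A+\Delta,A_i)$ for every $1\le i\le R$ and every integer $\Delta$ with $|\Delta|<U$.}

An instance with smaller parameters is also an instance with larger ones. In the other direction, we can split.

\begin{claim}\label{cl:split}
For an integer $c\ge1$, an instance of $\SM(cR,cU,c\kappa)$ reduces in $c^{\O(1)}RU$ time to $c^5$ instances of $\SM(R,U,\kappa)$.
\end{claim}
\begin{proof}
Divide the strings $A_i$ into $c$ groups. Cut every string into $c$ intervals of length $U$, and each interval into $c$ strings of size at most $\kappa$. Create one instance for each group and each of the $c^4$ pairs of parts. Shift the answers back and add them.
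\end{proof}

We use two standard tools.

\begin{fact}[FFT, see~\cite{FP74}]\label{f:fft}
Let $f,g$ be $0/1$ arrays supported on rectangles of dimensions $w\times h$ and $w'\times h'$. Their correlation $q\mapsto\sum_uf(u)g(u+q)$, and likewise their convolution, can be computed in $\tO((w+w')(h+h'))$ time.
\end{fact}

\begin{fact}[Yates's algorithm]\label{f:yates}
Let $E$ be a matrix with at most $z$ rows and $z$ columns, where $z$ is a constant. The Kronecker power $E^{\otimes d}$ can be applied to a vector with $\O(dz^d)$ ring operations, by applying $E$ along one coordinate at a time.
\end{fact}

\section{Technical overview}

We now state our results formally. The first one holds for arbitrary rectangles.

\begin{theorem}[Formal version of Theorem~\ref{th:inf1}]\label{th:main}
There is a constant $\eps>0$ such that the $k$-mismatch problem can be solved in time $\tO\big(N+N(k/\sqrt M)^{1-\eps}\mu^{-\eps}\big)$, where $\mu=\min\{M,N/M\}$.
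\end{theorem}

\begin{theorem}[Formal version of Theorem~\ref{th:inf2}]\label{th:equiv}
Let $n\ge2m$ and $k\ge1$. Let $\mathcal D$ be the $k$-mismatch problem for an $m\times m$ pattern and an $n\times n$ text. For an integer $1\le t\le m$, let $\mathcal P_t$ be the one-dimensional $k$-mismatch problem with pattern length $t^2$ and text length $\lceil n^2t/m\rceil$.
\begin{enumerate}[(a)]
\item An instance of $\mathcal D$ reduces in $\tO(n^2)$ time to $\tO(1)$ instances, each of one of the problems $\mathcal P_t$.
\item For every $t$, an instance of $\mathcal P_t$ reduces in $\tO(n^2)$ time to $\tO(1)$ instances of $\mathcal D$.
\end{enumerate}
\end{theorem}

We first discard the shifts that are far from being occurrences. Write the characters with $\tau=\O(\log N)$ bits, and let $\bd(a,a')$ be the number of bits in which $a$ and $a'$ differ. This is a metric. Let $\BD(S,S')$ be the sum of $\bd(S(u),S'(u))$ over the common domain, so that $\Ham\le\BD\le\tau\Ham$. Define
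\[K=\tau k,\qquad Q=\{q:\dom(P+q)\subseteq\dom(T),\ \BD(P+q,T)\le K\}.\]
Two correlations per bit give $Q$ in $\tO(N)$ time. At every other shift the answer is $k+1$. It remains to compute $\Ham(P+q,T)$ for $q\in Q$.

\subsection{Two-dimensional periodicity.}

We will compose up to $\Lambda=\lceil\log_2M\rceil+1$ approximate periods. This requires room around the part of the pattern under consideration.

\begin{definition}[Piece]
The \emph{box} of a $w_1\times w_2$ rectangle $\Pi$ is $\B=\{\delta\in\Z^2:|\delta_1|<w_1,\ |\delta_2|<w_2\}$. We call $\Pi$ a \emph{piece} if $\Pi+4\Lambda\B\subseteq\dom(P)$. Its \emph{core} is the rectangle $C=\{u:u+\Lambda\B\subseteq\dom(P)\}$.
\end{definition}

Note that $\Pi+\B\subseteq C$, and that a piece with $w_i=1$ needs no margin in direction $i$. In Section~\ref{sec:period} we prove the following.

\begin{theorem}\label{th:mark}
Given a piece $\Pi$ with core $C$, one can mark positions of $P$ and $T$ in $\tO(N)$ time so that the following holds. Let $P^*$ and $T^*$ be the restrictions of $P|_\Pi$ and $T$ to their marked positions.
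\begin{enumerate}[(a)]
\item The size of $P^*$ is at most $16\Lambda K$, and so is the size of $T^*|_{C+q}$ for every $q\in Q$.
\item The values $\Ham(P|_\Pi+q,T)+\Eq(P^*+q,T^*)$ for all $q\in Q$ can be computed in $\tO(N)$ time.
\end{enumerate}
\end{theorem}

\subsection{Partitioning of the pattern and the text.}

The union of the rectangles $C+q$ may have a staircase boundary. It can then contain far more than $\tO(k)$ marked positions, even when $N=\O(M)$. In Section~\ref{sec:partition} we show how to distribute these positions among sparse matching instances at different scales.

\begin{theorem}\label{th:reduction}
The $k$-mismatch problem reduces in $\tO(N)$ time to $\tO(1)$ instances, each of the form $\SM(\lceil N/\sqrt{MU}\rceil,U,k)$, where $U\le M$ is a power of four.
\end{theorem}

Section~\ref{sec:equiv} shows that for squares this reduction can be reversed, and deduces Theorem~\ref{th:equiv}.

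\subsection{Algorithm.}

Abrahamson's distinction between frequent and infrequent characters~\cite{Abr87} solves sparse matching in $\tO(RU+R\kappa\sqrt U)$ time. In Section~\ref{sec:algorithm} we improve the second term.

\begin{theorem}\label{th:sparse}
There is a constant $\eps_1>0$ such that $\SM(R,U,\kappa)$ with $\kappa\le U$ can be solved in time $\tO(RU+R\kappa\sqrt U/G^{\eps_1})$, where $G=\max\{\min\{R,U\},\ \kappa/\sqrt U\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $k\le M$. Let $\lambda=k/\sqrt M\le\sqrt M$. Consider an instance produced by Theorem~\ref{th:reduction}, and apply Theorem~\ref{th:sparse} with $R=\lceil N/\sqrt{MU}\rceil$ and $\kappa=\min\{k,U\}$. Since $R\sqrt U\le2N/\sqrt M$ and $U\le M$, this takes time
\[\tO\big(N+N\kappa M^{-1/2}G^{-\eps_1}\big).\]
If $\kappa\le\sqrt M$, this is $\tO(N)$. Otherwise $\lambda>1$ and $U>\sqrt M$, and therefore
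\[\min\{R,U\}\ge\min\{N/M,\sqrt M\}\ge\sqrt\mu,\qquad \kappa/\sqrt U\ge\min\{\lambda,M^{1/4}\}\ge\sqrt\lambda.\]
Hence $G\ge(\lambda\mu)^{1/4}$, and the theorem holds with $\eps=\eps_1/4$.
\end{proof}

\section{Two-dimensional periodicity}\label{sec:period}

In this section we prove Theorem~\ref{th:mark}. The combination of a slowly growing sumset with a bitwise majority is taken from~\cite[Section~2]{Uzn26}, where the sumset is built from the occurrences in one part of a one-dimensional text.

Fix a $w_1\times w_2$ piece $\Pi$ with box $\B$ and core $C$. The set of short approximate periods of $P$ is
\[D=\{\delta\in\B:\BD(P+\delta,P)\le2K\}.\]
It contains $(0,0)$, and it can be computed in $\tO(M)$ time by Fact~\ref{f:fft}.

\begin{claim}\label{cl:period}
If $q,q'\in Q$ and $q-q'\in\B$, then $q-q'\in D$.
\end{claim}
\begin{proof}
Both $P+q$ and $P+q'$ lie inside the text, so the triangle inequality through $T$ applies at each common point. It gives $\BD(P+q,P+q')\le2K$.
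\end{proof}

\begin{claim}
There is $j\in[\Lambda]$ with $|(j+1)D|\le2|jD|$.
\end{claim}
\begin{proof}
Otherwise $|\Lambda D|>2^\Lambda>M$. But $\Lambda D\subseteq\Lambda\B$, and a translate of $\Lambda\B$ fits in $\dom(P)$.
\end{proof}

We find such a $j$ with at most $\Lambda$ convolutions, and put $F=jD$ and $F'=F+D$.

\begin{definition}[Marked position]
Let $S\in\{P,T\}$, and read the character $0$ outside $\dom(S)$. Let $\maj_S(u)$ be the bitwise majority of the characters $S(u+f)$, $f\in F$, with ties resolved to $0$. A position $u\in\dom(S)$ is \emph{marked} if
\[\sum_{f\in F'}\bd(S(u),S(u+f))\ge|F|/2.\]
\end{definition}

Correlating each bit of $S$ with the indicators of $F$ and $F'$ gives the majorities on $\dom(S)$ and all marks in $\tO(N)$ time.

\begin{lemma}\label{lm:unmarked}
If $u$ is an unmarked position of $S$, then $S(u)=\maj_S(u+\delta)$ for every $\delta\in D$.
\end{lemma}
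\begin{proof}
Fewer than $|F|/2$ points of $u+F'$ carry a character different from $S(u)$. As $\delta+F\subseteq F'$, more than half of the points of $u+\delta+F$ carry $S(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mark}(a)]
We treat two cases together: either $S=P$ and $q=(0,0)$, or $S=T$ and $q\in Q$. Let $\Omega=\dom(P+q)$. In both cases $\BD(P+q,S)\le K$. For $\delta\in D$, the triangle inequality through $P+q$ thus gives
\[\sum_{u:\ u,\,u+\delta\in\Omega}\bd(S(u),S(u+\delta))\le K+2K+K=4K.\]
Write $f\in F'$ as $\delta_1+\dots+\delta_{j+1}$ with $\delta_i\in D$. For $u\in C+q$, all points $u+\delta_1+\dots+\delta_i$ lie in $u+\Lambda\B\subseteq\Omega$. Applying the last inequality to each of the $j+1\le\Lambda$ steps, we get
\[\sum_{u\in C+q}\bd(S(u),S(u+f))\le4\Lambda K.\]
The sum of the left-hand side over $f\in F'$ is at most $8\Lambda K|F|$. Each marked position in $C+q$ contributes at least $|F|/2$ to it, so there are at most $16\Lambda K$ of them. For $P^*$, recall that $\Pi\subseteq C$.
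\end{proof}

\begin{definition}[Cell]
The \emph{cells} of $\Pi$ are the translates of $[w_1]\times[w_2]$ by the vectors in $w_1\Z\times w_2\Z$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:mark}(b)]
We process together all shifts in $Q$ that lie in one cell. Fix one of them, $q_0$. Let $\chi_P$ and $\chi_T$ be the indicators of the marked positions. Define $0/1$ arrays $f$ on $\Pi$ and $g$ on $\Pi+\B+q_0$ by
\[f(u)=1\iff P(u)\ne\maj_T(u+q_0),\qquad g(v)=1\iff T(v)\ne\maj_P(v-q_0).\]
Let $q\in Q$ lie in the cell of $q_0$. By Claim~\ref{cl:period}, both $q-q_0$ and $q_0-q$ belong to $D$. Consider $u\in\Pi$ and $v=u+q$, and apply Lemma~\ref{lm:unmarked}.
\begin{itemize}
\item If $v$ is unmarked, then $T(v)=\maj_T(u+q_0)$. So $P(u)\neq T(v)$ if and only if $f(u)=1$.
\item If $u$ is unmarked, then $P(u)=\maj_P(v-q_0)$. So $P(u)\neq T(v)$ if and only if $g(v)=1$.
\item If both are marked, the pair is either a mismatch or is counted by $\Eq(P^*+q,T^*)$.
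\end{itemize}
Consequently, $\Ham(P|_\Pi+q,T)+\Eq(P^*+q,T^*)$ equals
\[\sum_{u\in\Pi}\Big(f(u)\big(1-\chi_T(u+q)\big)+\big(1-\chi_P(u)\big)\chi_T(u+q)g(u+q)+\chi_P(u)\chi_T(u+q)\Big).\]
This is a sum of three correlations of arrays of dimensions $\O(w_1)\times\O(w_2)$. Only $\O(N/(w_1w_2))$ cells intersect $Q$, so the total time is $\tO(N)$.
\end{proof}

\section{Partitioning of the pattern and the text}\label{sec:partition}

\subsection{Pattern partitioning.}

\begin{lemma}\label{lm:pieces}
The domain of $P$ can be partitioned into $\O(\Lambda^4)$ pieces in $\tO(1)$ time.
\end{lemma}
\begin{proof}
It suffices to partition each $[m_i]$ into $\O(\Lambda^2)$ intervals so that an interval of length $w$ has at least $4\Lambda(w-1)$ elements of $[m_i]$ on either side. The products of such intervals are pieces.

Partition the first $\lceil m_i/2\rceil$ elements from left to right. The interval starting at $x$ gets length $1+\lfloor x/(4\Lambda)\rfloor$, except that the last one may be shorter. It has $x$ elements on its left and at least $\lfloor m_i/2\rfloor\ge x$ on its right, as required. The next interval starts after $x(1+1/(4\Lambda))$, so there are $\O(\Lambda^2)$ intervals. Partition the remaining elements in the same way from right to left.
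\end{proof}

\subsection{Text partitioning.}

Fix a piece $\Pi$ with box $\B$ and core $C$. Adapting a term from~\cite{EGGS25}, we call a rectangle \emph{coverable} if it is a non-empty union of cells and is contained in $C+q$ for some $q\in Q$. By Theorem~\ref{th:mark}(a), a coverable rectangle contains $\tO(k)$ marked positions of $T$.

\begin{lemma}\label{lm:cover}
In $\tO(N)$ time one can construct a family $\mathcal Y$ of coverable rectangles whose union contains $\Pi+Q$, such that $\sum_{Y\in\mathcal Y}\sqrt{|Y|}=\tO(N/\sqrt M)$.
\end{lemma}
\begin{proof}
For $q\in Q$, let $C_q$ be the union of the cells contained in $C+q$. It is a rectangle. A cell that intersects $\Pi+q$ lies in $\Pi+\B+q\subseteq C+q$. Hence $\Pi+q\subseteq C_q$, and it is enough to cover the rectangles $C_q$.

As $\Pi$ is a piece, $m_i\ge8\Lambda(w_i-1)$. The side of $C_q$ in direction $i$ is therefore at least
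\[m_i-2\Lambda(w_i-1)-2(w_i-1)\ge m_i/2,\]
so it consists of at least $a_i=\lceil m_i/(2w_i)\rceil$ cells. Group the cells into a grid of \emph{blocks} of $a_1\times a_2$ cells. The side of a block in direction $i$ is between $m_i/2$ and $3m_i/2$. Thus the text meets $\O(N/M)$ blocks, and each $C_q$ meets $\O(1)$ blocks. Since $C_q$ is at least as wide and as high as a block, each non-empty intersection of $C_q$ with a block contains a corner cell of that block. Assign the intersection to one such corner.

Fix a block and one of its corners. Number the columns and rows of cells from $1$, starting at this corner. Let $H(x)$ be the largest height of an assigned rectangle of width at least $x$, measured in cells, or $0$ if there is none. The function $H$ is non-increasing and vanishes for $x>a_1$. It is computed by taking suffix maxima. We have to cover the rows $(0,H(x)]$ of each column $x$.

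Let $\ell(x)$ be the largest power of two dividing $x$. For $1\le x\le a_1$, consider the rectangle of cells
\[Y_x=\big(x-\ell(x),\,x\big]\times\big(H(x+\ell(x)),\,H(x)\big],\]
and add it to $\mathcal Y$ if it is non-empty. (The column ranges are those of a binary indexed tree.) It is contained in the assigned rectangle that attains $H(x)$, so it is coverable.

To see that column $x_0$ is covered, let $x_{i+1}=x_i+\ell(x_i)$. Then $\ell(x_{i+1})\ge2\ell(x_i)$, so $x_i-\ell(x_i)$ does not increase with $i$. Hence $x_0$ is in the column range of every $Y_{x_i}$ with $x_i\le a_1$. The row ranges $(H(x_{i+1}),H(x_i)]$ of these rectangles together form $(0,H(x_0)]$.

Finally, the rectangles $Y_x$ with a common value of $\ell(x)$ have pairwise disjoint column ranges and, by monotonicity of $H$, pairwise disjoint row ranges. Their widths sum to $\O(m_1)$ and their heights to $\O(m_2)$. By the Cauchy--Schwarz inequality, the square roots of their areas sum to $\O(\sqrt M)$. There are $\O(\Lambda)$ values of $\ell(x)$, four corners, and $\O(N/M)$ blocks.
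\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
The distance $\Ham(P+q,T)$ is the sum of $\Ham(P|_\Pi+q,T)$ over the pieces of Lemma~\ref{lm:pieces}. Fix one piece. By Theorem~\ref{th:mark}(b), it suffices to compute $\Eq(P^*+q,T^*)$ for $q\in Q$.

Apply Lemma~\ref{lm:cover}. Every $Y\in\mathcal Y$ has $|Y|\le M$, so $\sum_Y|Y|=\tO(N)$. Assign each marked position of $T$ in $\bigcup\mathcal Y$ to exactly one rectangle containing it, and let $T_Y$ be the restriction of $T$ to the positions assigned to $Y$. Then
\[\Eq(P^*+q,T^*)=\sum_{Y\in\mathcal Y}\Eq(P^*+q,T_Y)\qquad\text{for } q\in Q.\]
The rectangle $Y$ is at least as wide and as high as $\Pi$, so its term vanishes outside a rectangle of at most $4|Y|$ shifts. Once the terms are known, we can add them up in $\tO(N)$ time.

Round the sides of each $Y$ up to powers of two $s_1,s_2$, and group the rectangles by $(s_1,s_2)$. There are $\O(\Lambda^2)$ groups. Consider one of them, and let $U'=2s_1s_2$. Its rectangles satisfy $U'/8\le|Y|\le M$, so by Lemma~\ref{lm:cover} there are $\tO(N/\sqrt{MU'})$ of them. Translate $\Pi$ and each $Y$ into $[s_1]\times[s_2]$, and make $P^*$ and $T_Y$ one-dimensional by the map $(x,y)\mapsto2s_2x+y$. This map is linear, and it is injective on differences of points of $[s_1]\times[s_2]$. Hence it preserves the number of matches at each such difference.

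The image of $P^*$ is the same for the whole group. By Theorem~\ref{th:mark}(a), the group is therefore a single instance of $\SM(\tO(N/\sqrt{MU'}),U',\tO(k))$. Let $U$ be the largest power of four not exceeding $\min\{U',M\}$. Then $U\le U'\le32U$, and Claim~\ref{cl:split} with $c=\tO(1)$ completes the proof.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

We derive Theorem~\ref{th:sparse} from the following statement about sums of convolutions. Sparse vectors are given as lists of their non-zero entries.

\begin{theorem}\label{th:conv}
There is a constant $\eps_2>0$ with the following property. For $c\in[\sigma]$ and $1\le i\le R$, let $u_c,v_{i,c}\in\{0,1\}^U$ have at most $U^{2/3}$ ones each, and let the vectors $u_c$ have disjoint supports. Then the $R$ vectors $\sum_cu_c*v_{i,c}$ can be computed
\begin{enumerate}[(a)]
\item in $\tO(RU)$ time, if $\sigma\le\min\{R,U\}^{\eps_2}$;
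\item in $\tO(U\sigma^{1-\eps_2})$ time, if $R=1$ and $\sigma\le U$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
Let $\eps_1=\min\{\eps_2/2,1/6\}$ and $g=G^{\eps_1}$. Note that $1\le G\le U$. For a character $c$, let $u_c$ be the indicator of $\{U-1-x:A(x)=c\}$, and let $v_{i,c}$ be the indicator of $\{x:A_i(x)=c\}$. Then $\Eq(A+\Delta,A_i)$ is entry $U-1+\Delta$ of $\sum_cu_c*v_{i,c}$.

For the characters that occur fewer than $\sqrt U/g$ times in $A$, enumerate all matching pairs of positions. Among the other characters, for each $i$ at most $2\kappa/(g\sqrt U)$ occur more than $g\sqrt U$ times in $A$ or in $A_i$. Compute $u_c*v_{i,c}$ for these by the FFT. Both steps take $\tO(RU+R\kappa\sqrt U/g)$ time. Now replace every vector with more than $g\sqrt U$ ones by zero.

After padding with zero vectors, $\sigma=\lceil\kappa g/\sqrt U\rceil\le U$ characters remain, and each vector has at most $g\sqrt U\le U^{2/3}$ ones. If $G=\min\{R,U\}$, apply Theorem~\ref{th:conv}(a) to groups of $\lfloor G^{\eps_2}\rfloor$ characters. Otherwise $\sigma\ge G$, and we apply Theorem~\ref{th:conv}(b) to each $i$. In both cases the time is
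\[\tO(RU+RU\sigma/G^{\eps_2})=\tO(RU+R\kappa\sqrt U/g).\qedhere\]
\end{proof}

The rest of this section proves Theorem~\ref{th:conv}. Fix the constant $b=2^{36}$, and let $L=b^d$ be the smallest power of $b$ with $L\ge2U$. Then $L=\O(U)$ and $64^d=L^{1/6}$. We identify $[L]$ with $[b]^d$ by writing numbers in base $b$. We compute in $\F=\F_p$ for a prime $p\equiv1\pmod b$ with $L<p=\O(L)$. Such a prime exists by the prime number theorem for arithmetic progressions. A sieve finds it, and a direct search finds a primitive $b$-th root of unity $\omega\in\F$, in $\tO(L)$ time. The entries we want are at most $U$, because the $u_c$ have disjoint supports, so their residues determine them.

Sections~\ref{sec:carry} and~\ref{sec:compress} follow the plan of Fischer, Jin, Polak and Uzna\'nski~\cite{FJPU26}. Their bound contains a term $U^{1+\delta}$ for an arbitrarily small constant $\delta>0$. We can afford only polylogarithmic overhead, so we give full proofs in the form that we need.

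\subsection{Removing the carries.}\label{sec:carry}

We first replace addition of integers by addition in $\Z_b^d$. The idea of simulating carries with $2^{\O(d)}$ binomially weighted copies of each entry is from~\cite{FJPU26}.

Let $\mathcal R=\F[\eta]/(\eta^{d+1})$ and $\mathcal A=\mathcal R[Y_0,\dots,Y_{d-1}]/(Y_0^b-1,\dots,Y_{d-1}^b-1)$. We store elements of $\mathcal A$ in the basis of monomials $Y^a=\prod_iY_i^{a_i}$, $a\in[b]^d$. Multiplication in $\mathcal A$ is convolution over $\Z_b^d$.

\begin{lemma}\label{lm:carry}
There is an $\F$-linear map $\varphi:\F^U\to\mathcal A$ with the following properties.
\begin{enumerate}[(a)]
\item The image of a unit vector has at most $4^d$ monomials and can be computed in $\tO(4^d)$ time.
\item For any vectors $u_c,v_c\in\F^U$, one can compute $\sum_cu_c*v_c$ from $\sum_c\varphi(u_c)\varphi(v_c)$ in $\tO(L)$ time.
\end{enumerate}
\end{lemma}
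\begin{proof}
For $h\in\mathcal A$ and $s\in\F$, define $(1+\eta h)^s=\sum_{j\le d}\binom sj\eta^jh^j$. This makes sense because $p>d$, and exponents add under multiplication by Vandermonde's identity. Put $X_d=1$ and, for $i=d-1,\dots,0$,
\begin{equation}\label{eq:X}
X_i=Y_i\,\big(1+\eta(X_{i+1}-1)\big)^{1/b}.
\end{equation}
Then
\begin{equation}\label{eq:carry}
X_i^b=1-\eta+\eta X_{i+1}.
\end{equation}
As $X_i\equiv Y_i\pmod\eta$ and $\eta$ is nilpotent, the monomials $X^a$, $a\in[b]^d$, form another $\mathcal R$-basis of $\mathcal A$. Let $\varphi$ map the $a$-th unit vector to $X^a$.

(a) By~\eqref{eq:X}, for every integer $e\ge0$ the power $X_i^e$ is $Y_i^e$ times a polynomial in $X_{i+1}$ whose $j$-th coefficient is divisible by $\eta^j$. Substitute this into $X^a$ for $i=0,\dots,d-1$ in turn. We obtain terms $Y^{a+j}$, where $j$ is a vector of $d$ non-negative integers and the coefficient is divisible by $\eta^{\sum_ij_i}$. Only vectors of sum at most $d$ survive, at the end and at each intermediate step. There are $\binom{2d}d\le4^d$ of them.

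(b) Consider a product $X^aX^{a'}$. For $i=0,\dots,d-1$ in turn, apply~\eqref{eq:carry} to every term in which the exponent of $X_i$ is at least $b$. That exponent is at most $2b-1$, so one application suffices. We obtain $X^aX^{a'}=\sum_z\theta_{a,a',z}(\eta)X^z$ with polynomials $\theta_{a,a',z}\in\F[\eta]$ of degree at most $d$, so reduction modulo $\eta^{d+1}$ loses nothing. At $\eta=1$, the procedure is ordinary addition in base $b$. Since $a+a'<L$, the value $\theta_{a,a',z}(1)$ is $1$ if $z=a+a'$ and $0$ otherwise. By bilinearity, it suffices to write the given element in the basis $(X^z)$ and evaluate its coefficients, as polynomials of degree at most $d$, at $\eta=1$.

We change the basis in stages $i=d-1,\dots,0$. Before stage $i$, the element is written in monomials in $Y_0,\dots,Y_i,X_{i+1},\dots,X_{d-1}$ with exponents in $[b]$. For each $e\in[b]$, we substitute $Y_i^e=X_i^e(1+\eta(X_{i+1}-1))^{-e/b}$. By Horner's rule, this takes $d$ multiplications by $X_{i+1}$. By~\eqref{eq:carry}, multiplying one monomial by $X_{i+1}$ gives at most $d+1$ monomials with exponents in $[b]$, and does not change the exponents in positions $0,\dots,i$. The total time is $Ld^{\O(1)}$.
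\end{proof}

Separating the powers of $\eta$ turns the task of Theorem~\ref{th:conv} into at most $(d+1)^2$ tasks of the same shape. In each of them the vectors are in $\F^{L}$, have at most $4^dL^{2/3}$ non-zero entries, and are convolved over $\Z_b^d$. We call such vectors \emph{sparse} and keep the names $u_c$ and $v_{i,c}$.

Let $\Phi=(\omega^{xy})_{x,y\in[b]}$ and $\hat v=\Phi^{\otimes d}v$. By the convolution theorem and Fact~\ref{f:yates}, it is enough to compute
\begin{equation}\label{eq:goal}
\sum_{c\in[\sigma]}\hat u_c(f)\,\hat v_{i,c}(f)\qquad\text{for all $i$ and all } f\in[b]^d.
\end{equation}

\subsection{Compressing the Fourier transform.}\label{sec:compress}

The non-rigidity of Kronecker powers is known~\cite{AW17,DL20,Alm21,Kiv21}. We include the short argument for our case.

\begin{lemma}\label{lm:rigid}
There are constants $\gamma\in(0,1)$ and $e_0\ge1$ such that for $e\ge e_0$ and $B=b^e$ one can compute in $\O(B^3)$ time a decomposition $\Phi^{\otimes e}=S+WV$, where $S$ has at most $16^e$ non-zero entries per column and $W$ has $r\le B^{1-\gamma}$ columns.
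\end{lemma}
\begin{proof}
The leading principal minors of $\Phi$ are non-zero Vandermonde determinants. Hence $\Phi=\Phi_1\Phi_2$, with $\Phi_1$ lower triangular and $\Phi_2$ upper triangular. Call a word in $[b]^e$ \emph{typical} if its digit sum is within $e/2$ of $e(b-1)/2$. By Hoeffding's inequality, at most $2B\exp(-e/(2b^2))$ words are not typical. Let $\Gamma$ be the coordinate projection onto the typical words, and put
\[S=\Gamma\,\Phi_1^{\otimes e}\,\Gamma\,\Phi_2^{\otimes e}\,\Gamma.\]
Removing the three projections one at a time shows that $\Phi^{\otimes e}-S$ has rank at most $6B\exp(-e/(2b^2))$. This is at most $B^{1-\gamma}$ for suitable $\gamma$ and $e_0$. Gaussian elimination gives $W$ and $V$.

A non-zero entry of $\Gamma\Phi_1^{\otimes e}\Gamma$ has a row index that dominates its column index digit by digit, with total difference at most $e$. So each column has at most $\binom{2e}e\le4^e$ such entries. The same bound holds for $\Gamma\Phi_2^{\otimes e}\Gamma$, and $S$ is the product of these two matrices.
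\end{proof}

Let $B=b^e$ with $e\ge e_0$ and $B\le L^{1/20}$. Split the $d$ digits into $h=\lfloor d/e\rfloor\ge20$ \emph{groups} of $e$ digits and a remainder of fewer than $e$ digits. For $1\le j\le h$, write $f\in[b]^d$ as $(f_j,f_{-j})$, where $f_j\in[B]$ is its $j$-th group and $f_{-j}$ consists of all other digits.

\begin{lemma}\label{lm:compress}
Given a sparse vector $v$, one can compute in $\tO(LB^{-\gamma})$ time a vector $v^{(0)}$ with at most $L/B^2$ non-zero entries and arrays $v^{(1)},\dots,v^{(h)}$ of size $Lr/B$ such that, for all $f$,
\begin{equation}\label{eq:compress}
\hat v(f)=v^{(0)}(f)+\sum_{j=1}^h\sum_{l\in[r]}W(f_j,l)\,v^{(j)}(l,f_{-j}).
\end{equation}
\end{lemma}
\begin{proof}
Define
\[v^{(0)}=\big(S^{\otimes h}\otimes\Phi^{\otimes(d-eh)}\big)v,\qquad v^{(j)}=\big(S^{\otimes(j-1)}\otimes V\otimes\Phi^{\otimes(d-ej)}\big)v.\]
As $WV=\Phi^{\otimes e}-S$, the right-hand side of~\eqref{eq:compress} telescopes to $\hat v(f)$. To compute $v^{(0)}$, expand each non-zero entry of $v$ separately. This creates at most $4^dL^{2/3}\cdot16^dB=L^{5/6}B\le L/B^2$ terms. To compute $v^{(j)}$, apply the factors $S$ and $V$ in the same way, creating at most as many terms. Collect them in an array of size $Lr/B$, and apply the remaining factors by Fact~\ref{f:yates}.
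\end{proof}

The cost $\tO(4^dL^{2/3})$ of applying $\varphi$ to an input vector is also within this time bound.

\subsection{Proof of Theorem~\ref{th:conv}.}

We need two results on rectangular matrix multiplication. The first is proved in Appendix~\ref{app:mm}. It is essential for us that $\beta$ may be arbitrarily close to $1$, and that the overhead is polylogarithmic.

\begin{lemma}\label{lm:mm}
For every $\beta\in(0,1)$ there is a constant $c_1$ such that, for $R\ge B^{c_1}$, the product of a $B\times\lfloor B^\beta\rfloor$ matrix and a $\lfloor B^\beta\rfloor\times R$ matrix over $\F$ can be computed in $\tO(BR)$ time.
\end{lemma}

\begin{fact}[Lotti and Romani~\cite{LR83}]\label{f:lr}
For every $\xi>0$ there is a constant $c_2$ such that, for $\sigma\ge s^{c_2}$, the product of an $s\times\sigma$ matrix and a $\sigma\times s$ matrix can be computed with $\O(\sigma s^{1+\xi})$ arithmetic operations.
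\end{fact}

The algorithm of Fact~\ref{f:lr} recurses on a fixed identity with rational coefficients. It therefore works modulo every sufficiently large prime, and bounded $U$ is trivial.

Apply these results with $\beta=1-\gamma/2$ and $\xi=\gamma/4$. Put $c_0=\max\{20,c_1,2c_2\}$ and $\eps_2=\gamma/(4c_0)$. Let $\rho=\min\{R,U\}$ in part (a), and $\rho=\sigma$ in part (b). Let $B$ be the largest power of $b$ with $B^{c_0}\le\rho$. If $B<b^{e_0}$, then $\rho$ and $\sigma$ are bounded by a constant, and we compute each convolution by the FFT. Otherwise Lemma~\ref{lm:compress} applies, because $B\le U^{1/20}$. Moreover $\rho<(bB)^{c_0}\le B^{2c_0}$, that is,
\begin{equation}\label{eq:B}
\rho^{\eps_2}\le B^{\gamma/2}.
\end{equation}

\paragraph{Part (a): many texts.}
Here $\sigma\le B^{\gamma/2}$ by~\eqref{eq:B}, and $R\ge B^{c_0}$. Compute every $\hat u_c$ in full, and apply Lemma~\ref{lm:compress} to every $v_{i,c}$. This takes $\tO(\sigma L+R\sigma LB^{-\gamma})=\tO(RL)$ time. Substitute~\eqref{eq:compress} into~\eqref{eq:goal}. The terms with $v^{(0)}_{i,c}$ are computed entry by entry in $\tO(R\sigma L/B^2)$ time.

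Now fix $j\ge1$ and $f_{-j}$. The corresponding terms are
\[\sum_{(c,l)\in[\sigma]\times[r]}\big(\hat u_c(f_j,f_{-j})\,W(f_j,l)\big)\cdot v^{(j)}_{i,c}(l,f_{-j})\qquad\text{for } f_j\in[B],\ 1\le i\le R.\]
The first factor does not depend on $i$, and the second does not depend on $f_j$. So this is the product of a $B\times\sigma r$ matrix and a $\sigma r\times R$ matrix, where $\sigma r\le B^{1-\gamma/2}$. By Lemma~\ref{lm:mm}, we can form and multiply them in $\tO(BR)$ time. There are at most $dL/B$ choices of $j$ and $f_{-j}$, so the total time is $\tO(RL)$.

\paragraph{Part (b): one text.}
This part is the algorithm of~\cite[Section~4.1]{FJPU26}, with a group length that depends on $\sigma$. We drop the index $i$ and apply Lemma~\ref{lm:compress} to all $u_c$ and $v_c$, in $\tO(\sigma LB^{-\gamma})$ time. By~\eqref{eq:compress}, any single entry of $\hat u_c$ or $\hat v_c$ is then available in $\tO(r)$ time. Hence we can compute the entrywise products $u_c^{(0)}\hat v_c$ and $(\hat u_c-u_c^{(0)})v_c^{(0)}$ for all $c$ in $\tO(\sigma L/B)$ time.

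What remains of~\eqref{eq:goal} is the sum, over all pairs $1\le j,j'\le h$, of
\begin{equation}\label{eq:pair}
\sum_{l,l'\in[r]}W(f_j,l)\,W(f_{j'},l')\sum_{c\in[\sigma]}u_c^{(j)}(l,f_{-j})\,v_c^{(j')}(l',f_{-j'}).
\end{equation}
Fix $j,j'$, and choose a set of exactly two groups that includes the groups $j$ and $j'$. Fix the digits of $f$ outside these two groups, in one of $L/B^2$ ways. Each of the arrays $u_c^{(j)}$ and $v_c^{(j')}$ has $rB\le B^{2-\gamma}$ entries consistent with this choice. All inner sums in~\eqref{eq:pair} are thus entries of one product of an $rB\times\sigma$ matrix and a $\sigma\times rB$ matrix. Since $\sigma\ge B^{c_0}\ge(rB)^{c_2}$, Fact~\ref{f:lr} computes it in $\O(\sigma B^{2-\gamma/2})$ time. The outer sums take $\O(B^2r^2)=\O(\sigma)$ further time. By~\eqref{eq:B}, the total is $\tO(\sigma LB^{-\gamma/2})=\tO(U\sigma^{1-\eps_2})$.

This proves Theorem~\ref{th:conv}, and with it Theorems~\ref{th:sparse} and~\ref{th:main}. \qed

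\section{Equivalence with one dimension}\label{sec:equiv}

Fix $n\ge2m$ and $k$. For $1\le t\le m$, let $\mathcal S_t$ denote the problem $\SM(\lceil n^2/(mt)\rceil,t^2,k)$. We show that $\mathcal S_t$ can be embedded both in $\mathcal P_t$ and in $\mathcal D$.

In both embeddings, $P$ and $T$ are obtained from strings $P'$ and $T'$ by filling all undefined positions with one new character. For a shift $q$ with $\dom(P+q)\subseteq\dom(T)$, we then have
\[\Ham(P+q,T)=|\dom(P')|+|\dom(T')\cap\dom(P+q)|-|\dom(T')\cap\dom(P'+q)|-\Eq(P'+q,T').\]
The first three terms on the right are computed for all $q$ by Fact~\ref{f:fft}. Call $q$ \emph{good} if each of the first two is at most $k/2$. At a good shift, the $k$-mismatch problem returns the exact distance, and so reveals $\Eq(P'+q,T')$.

If $k=1$ or $t<3$, the strings in $\mathcal S_t$ have constant size, and we solve $\mathcal S_t$ directly in $\O(n^2)$ time. In the next two proofs we therefore assume $k\ge2$ and $t\ge3$. By Claim~\ref{cl:split}, we may also assume that all strings have size at most $k/2$, and we may decrease the other two parameters by constant factors.

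\begin{lemma}\label{lm:to1d}
An instance of $\mathcal S_t$ reduces in $\tO(n^2)$ time to $\O(1)$ instances of $\mathcal P_t$.
\end{lemma}
\begin{proof}
Let $U=t^2$. We may assume that there are $R=\lfloor n^2/(3mt)\rfloor\ge1$ strings $A_i$, so that $3RU$ is at most the text length. Let $P'=A$, and let $T'$ be the union of the strings $A_i+(3i-2)U$. For $q=(3i-2)U+\Delta$ with $|\Delta|<U$, the window $\dom(P+q)$ lies in $[(3i-3)U,3iU)$. It meets no string other than the $i$-th one. So $q$ is good, and $\Eq(P'+q,T')=\Eq(A+\Delta,A_i)$.
\end{proof}

\begin{lemma}\label{lm:to2d}
An instance of $\mathcal S_t$ reduces in $\tO(n^2)$ time to $\O(1)$ instances of $\mathcal D$.
\end{lemma}
\begin{proof}
Let $s=\lfloor t/3\rfloor$ and $r=\lfloor m/(3s)\rfloor\ge m/(2t)$. We may assume that all domains lie in $[s^2]$. Fold each string into $[s]^2$ by sending position $x+sy$ to $(x,y)$. The number of matches at a shift $\Delta$ is the sum of the numbers of matches of the folded strings over the at most two shifts $\delta\in(-s,s)^2$ with $\delta_1+s\delta_2=\Delta$. So it suffices to compute the latter numbers.

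Let $P'$ be the folded string $A$. It occupies a corner of the pattern. The text contains $\lfloor n/(2m)\rfloor^2$ disjoint squares of side $2m$. In each of them, using coordinates relative to the square, place $r$ of the folded strings $A_i$ at the points
\[z_j=\big((3j+1)s,\ (3(r-1-j)+1)s\big),\qquad j\in[r],\]
of an anti-diagonal. This defines $T'$. It accommodates $\Omega(n^2/(mt))$ strings, which is enough.

Consider $q=z_j+\delta$ with $\delta\in(-s,s)^2$. Both coordinates of $q$ lie in $[0,m]$, so the window $\dom(P+q)$ lies in the square. The strings at $z_0,\dots,z_{j-1}$ are entirely to the left of the window, and those at $z_{j+1},\dots,z_{r-1}$ are entirely below it. Hence $q$ is good, and $\Eq(P'+q,T')$ is the required number for the string at $z_j$ and the shift $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
(a) Theorem~\ref{th:reduction} with $N=n^2$ and $M=m^2$ produces $\tO(1)$ instances of problems $\mathcal S_t$, where $t\le m$ is a power of two. Apply Lemma~\ref{lm:to1d} to each.

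(b) Apply Theorem~\ref{th:reduction} to $\mathcal P_t$, with $N=\lceil n^2t/m\rceil$ and $M=t^2$. It produces $\tO(1)$ instances of $\SM(\lceil N/(tt')\rceil,t'^2,k)$ with $t'\le t$. As $N/(tt')\le2n^2/(mt')$, each of them splits into two instances of $\mathcal S_{t'}$. Apply Lemma~\ref{lm:to2d} to these.
\end{proof}

Finally, we return to short texts, for which Theorem~\ref{th:main} does not give quasi-linear time when $k=m^{1+\Omega(1)}$. Our two theorems together show that the second dimension is not the obstacle.

\begin{corollary}\label{cor:short}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item For some constant $\alpha>0$, the $k$-mismatch problem with an $m\times m$ pattern, a $2m\times2m$ text and $k\le m^{1+\alpha}$ can be solved in $\tO(m^2)$ time.
\item For some constant $\alpha>0$, the one-dimensional $k$-mismatch problem with pattern length $m^2$, text length $4m^2$ and $k\le m^{1+\alpha}$ can be solved in $\tO(m^2)$ time.
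\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{th:equiv}(b) with $t=m$ shows that (i) implies (ii). Suppose that (ii) holds, without loss of generality with $\alpha\le1$, and let $k\le m^{1+\eps\alpha/4}$. By Theorem~\ref{th:equiv}(a), it suffices to solve each $\mathcal P_t$, whose text has length $4mt$, in $\tO(m^2)$ time.

If $t\ge m^{1-\alpha/4}$, then $k\le m^{1+\alpha/2}\le t^{1+\alpha}$, and we apply (ii) to $\O(m/t)$ overlapping fragments of length $4t^2$. If $\sqrt m<t<m^{1-\alpha/4}$, then Theorem~\ref{th:main} applies with $\mu\ge m^{\alpha/4}$ and takes $\tO(mt+mk\cdot m^{-\eps\alpha/4})$ time. If $t\le\sqrt m$, we replace $k$ by $\min\{k,t^2\}$, and Theorem~\ref{th:main} takes $\tO(mt^2)$ time. Each case takes $\tO(m^2)$ time.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lm:mm}}\label{app:mm}

Coppersmith~\cite{Cop82} showed that a matrix product can be computed in time quasi-linear in its output when the inner dimension is a small power of the outer ones. The recent bounds of~\cite{ABZ26} give our statement for $\beta<1/2$, up to a factor $B^{o(1)}$. To reach every $\beta<1$, we combine a variant of Sch\"onhage's identity~\cite{Sch81} with random zeroing-out in the style of~\cite{CW90}.

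Choose a constant integer $a$ with $a\ge(2a)^\beta$. Take disjoint sets $\mathsf I$ of $a$ \emph{input letters}, $\mathsf O$ of $2a$ \emph{output letters}, and $\mathsf O\times\mathsf I$ of \emph{auxiliary letters}. There are $z=a(2a+3)$ letters in total. We may assume $B\ge2$. Let $\ell=\lceil\log_{2a}B\rceil$ and $\nu=(2a+3)\ell$. Then $B\le(2a)^\ell=\O(B)$ and $a^\ell\ge B^\beta$. After padding, the left factor is a matrix $H$ with rows indexed by $\mathsf O^\ell$ and columns indexed by $\mathsf I^\ell$. We must apply $H$ to $R$ vectors.

\paragraph{Simultaneous diagonalisation.}
We work with Laurent polynomials in a variable $\zeta$. Write $e_x$ for the unit vector of a letter $x$. For $o\in\mathsf O$ and $i\in\mathsf I$, define
\[v_{oi}=e_o+\zeta e_{(o,i)},\qquad w_{oi}=e_i+\zeta e_{(o,i)},\qquad E_{oi}=v_{oi}w_{oi}^{\top}.\]
At $\zeta=0$ we have $E_{oi}=e_oe_i^\top$. Consider the $z$ vectors
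\[v_{oi},\qquad e_o,\qquad g_i=\zeta e_i-\sum_{o\in\mathsf O}e_{(o,i)}\qquad(o\in\mathsf O,\ i\in\mathsf I).\]
They form a basis over the Laurent polynomials, because $e_{(o,i)}=(v_{oi}-e_o)/\zeta$ and $e_i=(g_i+\sum_oe_{(o,i)})/\zeta$. The inner product of $w_{oi}$ with $v_{oi}$ is $\zeta^2$, and its inner product with every other basis vector is $0$. Hence all matrices $E_{oi}$ are diagonal in this basis.

For an $\ell$-element set $J\subseteq[\nu]$, let $H_J$ act on vectors indexed by words of length $\nu$ as
\[\sum_{\mathbf o\in\mathsf O^\ell,\ \mathbf i\in\mathsf I^\ell}H(\mathbf o,\mathbf i)\;E_{o_1i_1}\otimes\dots\otimes E_{o_\ell i_\ell}\]
on the positions in $J$, and as the identity on the other positions. For a family $\J$ of such sets, let $H_\J=\sum_{J\in\J}H_J$.

The operator $H_\J$ is a linear combination of $\nu$-fold Kronecker products of the $2a^2+1\le z$ matrices $E_{oi}$ and the identity. Each coefficient is zero or an entry of $H$. So $H_\J$ is diagonal in the $\nu$-th Kronecker power of our basis. Its diagonal is obtained from the array of coefficients by the $\nu$-th Kronecker power of the $z\times(2a^2+1)$ table of eigenvalues. By Fact~\ref{f:yates}, computing this diagonal and changing the basis in both directions takes $\O(\nu z^\nu)$ operations on Laurent polynomials with $\O(\nu)$ terms. The entries of $H_\J$ are polynomials in $\zeta$. Taking constant terms at the end, we can therefore apply $H_\J|_{\zeta=0}$ to any vector over $\F$ in $z^\nu\nu^{\O(1)}$ time.

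\paragraph{Isolated slots.}
A \emph{slot} is a pair $(J,w)$, where $J\subseteq[\nu]$ has $\ell$ elements and $w$ is a word on $[\nu]\setminus J$ with exactly $\ell$ input letters and $\ell$ output letters. Let $I(w)$ and $O(w)$ be the sets of their positions. Filling $J$ with input letters gives the \emph{input words} of the slot, and filling it with output letters gives its \emph{output words}. The slot is \emph{isolated} if $J\in\J$ and no other member of $\J$ is contained in $J\cup I(w)$ or in $J\cup O(w)$.

Distinct isolated slots have no common input word. Indeed, such a word determines $J$ as the only member of $\J$ on which it has only input letters, and then it determines $w$. So we can store one vector, indexed by $\mathsf I^\ell$, on the input words of each isolated slot, with zeros elsewhere.

Now apply $H_\J|_{\zeta=0}$. The operator $H_{J'}|_{\zeta=0}$ contributes only to words that have output letters on all of $J'$. At the output words of an isolated slot $(J,w)$, this forces $J'=J$. These words therefore hold exactly $H$ times the vector stored in the slot.

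\paragraph{Choosing the family.}
Let $X$ be the number of words with $\ell$ input letters, $2\ell$ output letters, and $2a\ell$ auxiliary letters. These three counts are proportional to the sizes $a$, $2a$, $2a^2$ of the classes of letters. They are thus the most likely counts for a uniformly random word, and $X\ge z^\nu/(\nu+1)^2$. Put $s=\binom{2\ell}\ell$. Each of these $X$ words is an output word of exactly $s$ slots, so there are $Xs/(2a)^\ell$ slots.

Let $\pi$ be the power of two with $1/(8s)<\pi\le1/(4s)$. Include each $\ell$-element set in $\J$ with probability $\pi$, pairwise independently. A given slot is then isolated with probability at least $\pi-2s\pi^2\ge1/(16s)$. Hence some outcome has
\[R_0\ge\frac{z^\nu}{16(\nu+1)^2(2a)^\ell}\]
isolated slots. Random affine functions over $\F_{2^\nu}$ provide a suitable sample space of size $4^\nu$, so exhaustive search finds such an outcome in $2^{\O(\nu)}=B^{\O(1)}$ time.

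Choose $c_1$ so that both this time and $z^\nu$ are at most $B^{c_1}$. Then $R\ge z^\nu\ge R_0$, and $\lceil R/R_0\rceil\le2R/R_0$ applications of $H_\J|_{\zeta=0}$ handle all $R$ vectors. The total time is $R\,(2a)^\ell\,\nu^{\O(1)}=\tO(BR)$. \qed

\end{document}
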